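\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\im}{\mathrm i}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\aC}{a_{\mathrm C}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[2]{\|#1\,|#2\|}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
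\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Exact domains and ranges of type $1,1$-operators]{Exact domains and ranges
of pseudo-differential operators of type $1,1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A temperate distribution is sent into $L_p$, $1\le p<\infty$, by all
pseudo-differential operators of type $1,1$ and order $d$ if and only if it
lies in the Triebel--Lizorkin space $F^d_{p,1}$. So this space, which Johnsen
showed to be maximal in the Besov and Triebel--Lizorkin scales, is the largest
among all sets of distributions. The common domain of the operators is the
temperate part of $B^{d,\loc}_{1,1}$. For the codomain $\bmo$ the exact domain
is $F^d_{\infty,1}$, whereas for $L_\infty$ no maximal Banach space exists.
Furthermore, every operator in the class is shown to factor through Ching's
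operator. This gives the exact ranges, and a necessary and sufficient
condition for the class to be bounded between any two Besov or
Triebel--Lizorkin spaces, for all values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

The symbols of type $1,1$ and order $d\in\R$ form the Fr\'echet space
$S^d_{1,1}$ of functions $a\in C^\infty(\Rn\times\Rn)$ with
\begin{equation}
 |D^\alpha_\xi D^\beta_x a(x,\xi)|\le C_{\alpha\beta}\jp{\xi}^{d-|\alpha|+|\beta|},
 \qquad \jp{\xi}=1+|\xi|.
\end{equation}
The operators $\OP(a)u=(2\pi)^{-n}\int e^{\im x\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi$
act on $\cS(\Rn)$, but need not extend to $\cS'(\Rn)$. Ching \cite{Ch} found
one of order $0$ that is unbounded on $L_2$, while Stein and Meyer obtained
boundedness $H^{s+d}_p\to H^s_p$ for $s>0$, $1<p<\infty$; cf.\ \cite{Me}.
At the borderline $s=0$, Bourdaud \cite{Bo} proved continuity
$B^0_{p,1}\to L_p$ for $d=0$. Johnsen \cite{J05} asked for a maximal domain
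and established the boundedness of
\begin{equation}\label{J-eq}
 a(x,D)\colon F^d_{p,1}\to L_p\quad(1\le p<\infty),\qquad
 a(x,D)\colon B^d_{\infty,1}\to L_\infty ,
\end{equation}
along with its failure on $F^d_{p,q}$ and $B^d_{p,q}$ for $q>1$.
Later Park \cite{P} added that $F^d_{\infty,1}$ is mapped into $\bmo$.

These results compare a domain only with other members of the two scales.
Here the domains are determined without reference to any scale.
The operators are understood as in \cite{J08}: for $\psi\in C_0^\infty(\Rn)$
equal to $1$ near the origin, let
$a^m_\psi(x,\xi)=\psi(2^{-m}D_x)a(x,\xi)\,\psi(2^{-m}\xi)$, which is in
$S^{-\infty}$. Then $u\in\cS'$ belongs to the domain $D(a(x,D))$ if
\begin{equation}\label{def-eq}
 a(x,D)u:=\lim_{m\to\infty}\OP(a^m_\psi)u
\end{equation}
exists in $\cD'(\Rn)$ for all such $\psi$ and is independent of $\psi$.
The order $d$ is fixed throughout, and for $Y\subset\cD'(\Rn)$ we set
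\[
 \Dom(Y)=\{\,u\in\cS'\mid u\in D(a(x,D))\text{ and }a(x,D)u\in Y
 \text{ for all }a\in S^d_{1,1}\,\}.
\]
For a space $E$ of measurable functions, $\Dom(E)$ means
$\Dom(E\cap L_1^{\loc})$. With $u=\sum_{j\ge0}u_j$ denoting the
Littlewood--Paley decomposition, let
\begin{equation}
 Gu(x)=\sum_{j=0}^\infty 2^{jd}|u_j(x)|,\qquad
 G_Nu(x)=\sum_{j=0}^\infty 2^{jd}\sup_{y\in\Rn}\frac{|u_j(y)|}{(1+2^j|x-y|)^N},
\end{equation}
and
\[
 \cB^d=\{\,u\in\cS'\mid Gu\in L_1^{\loc}\,\},\qquad
 X_N=\{\,u\in\cS'\mid G_Nu\in L_\infty\,\}\quad(N\in\N_0).
\]

\begin{thm}\label{dom-thm}
For every $d\in\R$ the following holds.
\begin{itemize}
\item[(i)] $\Dom(\cD')=\Dom(L_1^{\loc})=\cB^d$. This space consists of the
$u\in\cS'$ such that $\varphi u\in B^d_{1,1}$ for all $\varphi\in C_0^\infty$.
\item[(ii)] $\Dom(L_p)=F^d_{p,1}$ for $1\le p<\infty$, and
$\Dom(L_p)=F^d_{p,1}\cap\cB^d$ for $0<p<1$.
\item[(iii)] $\Dom(\bmo)=F^d_{\infty,1}$.
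\item[(iv)] $\Dom(L_\infty)$ is the union of the Banach spaces
$B^d_{\infty,1}=X_0\subsetneq X_1\subsetneq\cdots$. Every quasi-Banach space
$X\hookrightarrow\cS'$ contained in $\Dom(L_\infty)$ lies in some $X_N$; hence
there is no maximal such $X$.
\end{itemize}
\end{thm}

So the first domain in \eqref{J-eq} cannot be enlarged by a single
distribution, while the second can be enlarged indefinitely. Parts (ii) and
(iv) come from a description of $\Dom(E)$ that is valid for every solid
function space $E$; cf.\ Proposition~\ref{solid-prop}.

\subsection{Ranges and further mapping properties}
The counterexample in \cite{J05} is the following version of Ching's symbol,
where $(\Phi_k)$ is the Littlewood--Paley partition of unity:
\begin{equation}
 \aC(x,\xi)=\sum_{k=1}^\infty 2^{kd}e^{-\im 2^kx_n}\Phi_k(\xi)\in S^d_{1,1}.
\end{equation}
At the other extreme are the symbols $b$ that fulfil H\"ormander's twisted
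diagonal condition \cite{H}: for some $C\ge1$, the Fourier transform of $b$ with
respect to $x$ satisfies
\begin{equation}\label{tdc-eq}
 \hat b(\zeta,\xi)=0\quad\text{for}\quad C(|\zeta+\xi|+1)\le|\xi|.
\end{equation}
Such operators are defined on all of $\cS'$ \cite{J16}, and those of order $0$
preserve every Besov and Triebel--Lizorkin space \cite{J05,P}. It turns out
that these two examples generate the whole class.

\begin{thm}\label{fact-thm}
To each $a\in S^d_{1,1}$ there is a $b\in S^0_{1,1}$ fulfilling \eqref{tdc-eq}
such that
\begin{equation}\label{fact-eq}
 a(x,D)u=\aC(x,D)\,b(x,D)u\quad\text{for all }u\in\cB^d.
\end{equation}
Moreover, let $X\subset\cS'$ be any set that is invariant under all $b(x,D)$
with $b\in S^0_{1,1}$ fulfilling \eqref{tdc-eq}. If $\aC(x,D)$ is defined on $X$
and maps it into a set $Y$, then $X\subset\Dom(Y)$.
\end{thm}

In particular, if Ching's operator alone maps such an $X$ into $L_p$,
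$1\le p<\infty$, then $X\subset F^d_{p,1}$.

Below $A^s_{p,q}$ stands for $B^s_{p,q}$ or $F^s_{p,q}$ with $s\in\R$ and
$0<p,q\le\infty$; the spaces $F^s_{\infty,q}$ are included. Put
$\sigma_p=\max(0,\frac np-n)$. The parameters are called \emph{admissible} if
\begin{equation}\label{adm-eq}
 s>\sigma_p;\qquad\text{or}\quad s=\sigma_p,\ q\le1;\qquad
 \text{or}\quad s=\sigma_p,\ p<1,\ A=F.
\end{equation}
A sequence $(f_j)_{j\ge0}$ in $\cS'$ is called \emph{band-limited} if
$\supp\hat f_j\subset\{|\xi|\le2^{j+2}\}$, and $[f_j]_{A^s_{p,q}}$ denotes the
expression obtained from $\norm{u}{A^s_{p,q}}$ by writing $f_j$ instead of
$u_j$. For admissible parameters let
\begin{equation}
 \fA^s_{p,q}=\Bigl\{\,\sum_{j=0}^\infty f_j\Bigm|(f_j)\text{ is band-limited},\
 [f_j]_{A^s_{p,q}}<\infty\,\Bigr\},
\end{equation}
with $\fA=\fB$ or $\fF$ according to $A$. The series will be seen to converge in
$L_1^{\loc}$.

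\begin{thm}\label{range-thm}
If the parameters are not admissible, then
$A^{s+d}_{p,q}\not\subset D(\aC(x,D))$. If they are admissible, then
$A^{s+d}_{p,q}\subset\cB^d$ and
\begin{equation}\label{range-eq}
 \bigcup_{a\in S^d_{1,1}}a(x,D)A^{s+d}_{p,q}=\aC(x,D)A^{s+d}_{p,q}=\fA^s_{p,q}.
\end{equation}
For $s=0$ and $0<q\le1$ these ranges are
\begin{equation}\label{range0-eq}
 \fB^0_{p,q}=\fF^0_{p,q}=L_p\quad(1\le p<\infty),\qquad
 \fB^0_{\infty,q}=\BUC,\qquad \fF^0_{\infty,q}=\bmo,
\end{equation}
where $\BUC$ is the space of bounded, uniformly continuous functions.
\end{thm}

Hence $\aC(x,D)$ maps $F^d_{p,1}$ \emph{onto} $L_p$ for $1\le p<\infty$, and
$F^d_{\infty,1}$ onto $\bmo$, so these codomains cannot be improved either.
The last theorem reduces all continuity questions for the class, within the two
scales, to ordinary embeddings.

\begin{thm}\label{class-thm}
Let $A^s_{p,q}$ and $Y$ be arbitrary Besov or Triebel--Lizorkin spaces. All
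operators in $\OP(S^d_{1,1})$ are bounded $A^{s+d}_{p,q}\to Y$ if and only if
$\aC(x,D)$ is so, and this happens precisely in the following cases:
\begin{itemize}
\item[(1)] $s>\sigma_p$, with $s>\sigma_q$ if $A=F$, and $A^s_{p,q}\subset Y$;
\item[(2)] $A=F$, $\sigma_p<s\le\sigma_q$, $F^s_{p,q}\subset Y$, and $Y$ is not
one of the spaces $F^s_{p,q_1}$ with $q_1\le\frac n{n+s}$;
\item[(3)] $s=0$, $p\ge1$, $q\le1$, and $Y$ contains the corresponding space in
\eqref{range0-eq};
\item[(4)] $p<1$, $s=\sigma_p$, with $q\le1$ if $A=B$, and
$B^{\sigma_\varrho}_{\varrho,\infty}\subset Y$, where $\varrho=p$ for $A=F$ and
$\varrho=\max(p,q)$ for $A=B$.
\end{itemize}
\end{thm}

By (2), the condition $q_1>\frac n{n+s}$ for continuity
$F^{s+d}_{p,q}\to F^s_{p,q_1}$ in \cite[Cor.~6.2]{J05} is sharp, however small
$q$ is. The theorem also shows that the class is bounded
$F^{s+d}_{\infty,q}\to F^s_{\infty,q}$ only if $s>\sigma_q$. For $0<q\le1$ this
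was left open in \cite[Rem.~2.3]{P}.

\subsection{About the proofs}
The necessity in Theorem~\ref{dom-thm} rests on the observation that $Gu$ is
dominated pointwise by a type $1,1$-operator applied to $u$. The symbol depends
on $u$, but stays in a fixed bounded subset of $S^d_{1,1}$. For the
factorisation, the increments of the sequence in \eqref{def-eq} are moved to
disjoint dyadic coronas, from which Ching's operator moves them back.

Section~\ref{prel-sect} has the preliminaries. Theorem~\ref{dom-thm} is proved
in Section~\ref{dom-sect}, Theorems~\ref{fact-thm} and \ref{range-thm} in
Section~\ref{ching-sect}, and Theorem~\ref{class-thm} in
Section~\ref{class-sect}.

\begin{rem}
The inclusions $\supset$ in Theorem~\ref{dom-thm}(ii) for $p\ge1$ and in (iii)
are the results of Johnsen and Park quoted above, and estimates by Peetre's
maximal function were developed for type $1,1$-operators in \cite{J11}.
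The sufficiency in case (1) is due to Runst, Torres, Johnsen and Park
\cite{R,To,J05,P}; in case (2) it is essentially \cite[Cor.~6.2]{J05} when
$p<\infty$. For $Y=A^s_{p,q}$, apart from the spaces $F^s_{\infty,q}$ with
$q\le1$, the necessity of the conditions on $s$ in (1) is in
\cite[Thm.~2.6, Rem.~2.8]{P}.

Spaces like $\fA^s_{p,q}$ are familiar from approximation and trace theory
\cite{HN,FJS}. In particular the Besov cases of \eqref{range0-eq} and of
Proposition~\ref{crit-prop} are, as statements about series, essentially
contained in \cite{J00,FJS}. The decomposition of $\bmo$ in
Section~\ref{ching-sect} adapts the stopping time construction of Varopoulos
extensions \cite{V,HR}, and the example in Proposition~\ref{cex-prop} is
modelled on the random constructions of Christ and Seeger \cite{CS}.
\end{rem}

\section{Notation and the action on $\cB^d$}\label{prel-sect}

\subsection{Function spaces}
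As in \cite{J05}, fix a non-increasing $\Psi\in C^\infty(\R)$ that is $1$ for
$t\le\frac{11}{10}$ and $0$ for $t\ge\frac{13}{10}$. Let
$\Psi_j(\xi)=\Psi(2^{-j}|\xi|)$ for $j\ge0$, $\Psi_{-1}=0$, and
$\Phi_j=\Psi_j-\Psi_{j-1}$. For $k\ge1$ the support of $\Phi_k$ lies in
$\frac{11}{20}2^k\le|\xi|\le\frac{13}{10}2^k$, and
\begin{equation}\label{plateau-eq}
 \Phi_j(\xi)=\delta_{jk}\quad\text{for}\quad
 \tfrac{13}{20}2^k\le|\xi|\le\tfrac{11}{10}2^k .
\end{equation}
We write $u_j=\Phi_j(D)u$, $\check\Phi_j=\mathcal F^{-1}\Phi_j$ and
$h_{j,N}(x)=2^{jn}(1+2^j|x|)^{-N}$. To each $u\in\cS'$ there is an $L\ge0$ with
\begin{equation}\label{poly-eq}
 |u_j(x)|\le c\,2^{jL}(1+|x|)^L.
\end{equation}
The dyadic cubes $2^{-j}(\nu+[0,1)^n)$, $\nu\in\Z^n$, form the family $\cQ_j$.
We put $\cQ=\bigcup_{j\ge0}\cQ_j$, and $j(Q)=j$ for $Q\in\cQ_j$.

With the usual changes for $q=\infty$, and with $p<\infty$ in the second
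formula,
\begin{gather*}
 [f_j]_{B^s_{p,q}}=\Bigl(\sum_j2^{jsq}\|f_j\|_p^q\Bigr)^{1/q},\qquad
 [f_j]_{F^s_{p,q}}=\Bigl\|\Bigl(\sum_j2^{jsq}|f_j|^q\Bigr)^{1/q}\Bigr\|_p,\\
 [f_j]_{F^s_{\infty,q}}=\sup_{P\in\cQ}\Bigl(\frac1{|P|}\int_P
 \sum_{j\ge j(P)}2^{jsq}|f_j|^q\,dx\Bigr)^{1/q}.
\end{gather*}
Then $\norm{u}{A^s_{p,q}}=[u_j]_{A^s_{p,q}}$, and
$F^s_{\infty,\infty}=B^s_{\infty,\infty}$. The norm of $f$ in $\bmo$ is the
supremum of its mean oscillations over cubes of side at most $1$, plus the
supremum of $\int_I|f|$ over unit cubes $I$; it controls the mean oscillation
over all cubes.

Peetre's maximal function is $f_j^*(x)=\sup_y(1+2^j|x-y|)^{-N}|f_j(y)|$, with
$f_j^*=0$ for $j<0$. The following facts are known.

\begin{lem}\label{known-lem}
Let $(f_j)$ be band-limited with $[f_j]:=[f_j]_{A^s_{p,q}}<\infty$.
\begin{itemize}
\item[(a)] $\|f_j\|_{p_1}\le c2^{j(n/p-n/p_1)}\|f_j\|_p$ for $p\le p_1$, and
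$\|f_j\|_\infty\le c2^{j(n/p-s)}[f_j]$.
\item[(b)] If $N>n/\min(p,q)$, then $[f^*_{j-l}]\le c2^{ls}(2+l)^{1/q}[f_j]$
for all $l\ge-1$.
\item[(c)] If $s>\sigma_p$, with $s>\sigma_q$ for $A=F$, then
$\sum f_j\in A^s_{p,q}$.
\end{itemize}
\end{lem}

For (a) and for (b) with $l=0$, see \cite[1.3.2, 1.4.1, 1.6.2]{T}; for (c), see
\cite[Thm.~3.7]{Y}. The case of $F^s_{\infty,q}$ is in
\cite[Sect.~3, Lem.~3.2, 3.4]{P}. The shift by $l$ only gives the factor
$2^{ls}$, except that in $F^s_{\infty,q}$ at most $l$ more terms appear, and
these are bounded by (a). Note that (a) makes $[f_j]_{F^s_{p,q}}$ decreasing in
$q$, up to constants, also for $p=\infty$.

\begin{lem}\label{loc-lem}
If $u\in\cB^d$, then $H_Nu:=\sum_j2^{jd}h_{j,N}*|u_j|$ is in $L_1^{\loc}$ for
all large $N$. Moreover, $u\in\cS'$ is in $\cB^d$ if and only if
$\varphi u\in B^d_{1,1}$ for all $\varphi\in C_0^\infty$.
\end{lem}

\begin{proof}
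Let $R\ge1$, $|x|\le R$ and $N>n+L+|d|$. For $|y|\ge2R$ one has
$h_{j,N}(x-y)\le c2^{j(n-N)}|y|^{-N}$, so by \eqref{poly-eq} these $y$ give a
bounded contribution to $H_Nu(x)$. The contribution of the other $y$ has
integral at most $c\int_{|y|<2R}Gu\,dy$.

If $\varphi=1$ near a compact set $K$, then $(1-\varphi)\check\Phi_j(x-\cdot)$ is
$O(2^{-jM})$ in $\cS$ for every $M$, uniformly for $x\in K$. So
$u_j-\Phi_j(D)(\varphi u)=O(2^{-jM})$ on $K$, and $\varphi u\in B^d_{1,1}$
implies $\int_KGu\,dx<\infty$.

Conversely, let $u\in\cB^d$ and write
$\Phi_k(D)(\varphi u)=\sum_j\Phi_k(D)(\varphi u_j)$. The terms with $|j-k|\le2$
contribute at most $c\int|\varphi|Gu\,dx$ to $\norm{\varphi u}{B^d_{1,1}}$. In
the others, with $l=\max(j,k)$, the spectral supports allow $\varphi$ to be
replaced by $(1-\Psi_{l-2}(D))\varphi$. This is $O(2^{-lM}(1+|x|)^{-M})$ for
every $M$, so their contribution is finite by \eqref{poly-eq}.
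\end{proof}

\subsection{Dominated convergence of symbols}
Let $\tilde\Phi_j=\Phi_{j-1}+\Phi_j+\Phi_{j+1}$, with $\Phi_{-1}=0$, and
\[
 \mu_N(a)=\max_{|\alpha|\le N}\sup_{x,\xi}\jp{\xi}^{|\alpha|-d}|D^\alpha_\xi a(x,\xi)|.
\]
For $u\in\cS'$ and $K_j(x,z)=\mathcal F^{-1}_{\xi\to z}(a\tilde\Phi_j)$,
integration by parts gives
\begin{equation}\label{kernel-eq}
\begin{gathered}
 \OP(a\Phi_j)u(x)=\int K_j(x,x-y)u_j(y)\,dy,\\
 |K_j(x,z)|\le c_N\,\mu_N(a\tilde\Phi_j)\,2^{jd}h_{j,N}(z).
\end{gathered}
\end{equation}
Here $\mu_N(a\tilde\Phi_j)\le c\mu_N(a)$, uniformly in $j$.

\begin{prop}\label{conv-prop}
Let $u\in\cB^d$ and $a\in S^d_{1,1}$. Then $u\in D(a(x,D))$ and
$a(x,D)u=\sum_j\OP(a\Phi_j)u$, with absolute convergence in $L_1^{\loc}$. If a
bounded sequence $a_{(\nu)}$ in $S^d_{1,1}$ converges pointwise to $a$, then
$a_{(\nu)}(x,D)u\to a(x,D)u$ in $L_1^{\loc}$.
\end{prop}

\begin{proof}
Denote the series by $T(a)$. By \eqref{kernel-eq} it is majorised by
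$c\mu_N(a)H_Nu$, which is in $L_1^{\loc}$ for large $N$. The kernels belonging
to $a_{(\nu)}$ converge pointwise to $K_j$, so $T(a_{(\nu)})\to T(a)$ in
$L_1^{\loc}$ by dominated convergence in $(j,x,y)$. The symbols $a^m_\psi$ are
bounded in $S^d_{1,1}$ and tend pointwise to $a$. Since
$T(a^m_\psi)=\OP(a^m_\psi)u$, the limit \eqref{def-eq} exists and equals $T(a)$.
\end{proof}

If $a$ vanishes for large $|\xi|$, only finitely many $j$ occur, and the same
proof gives $a(x,D)u=\OP(a)u$ for all $u\in\cS'$.

Boundedness will be automatic in the following sense. Let
$X\hookrightarrow\cS'$ and $Y\hookrightarrow\cD'$ be quasi-Banach spaces with
$X\subset D(a(x,D))$ and $a(x,D)X\subset Y$. By \eqref{def-eq} and the
Banach--Steinhaus theorem, $u\mapsto\langle a(x,D)u,\varphi\rangle$ is
continuous on $X$ for each $\varphi\in C_0^\infty$. So $a(x,D)\colon X\to Y$ has
a closed graph and is bounded.

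\section{The common domains}\label{dom-sect}

\subsection{A two-sided pointwise estimate}
Let $\Omega$ be the set of non-increasing $\omega\colon[0,\infty)\to[0,\infty)$
that are $O(t^{-N})$ at infinity for every $N$. For $\omega\in\Omega$ put
\[
 G_\omega u(x)=\sum_{j=0}^\infty2^{jd}\sup_{z\in\Rn}\omega(2^j|z|)\,|u_j(x-z)|.
\]
Like $G_Nu$, this function is lower semicontinuous. Clearly
$G_\omega u\le cG_Nu$, and $G_\omega u=Gu$ when $\omega$ is the characteristic
function of $\{0\}$.

Fix $\theta\in C_0^\infty((-1,2)^n)$ with $0\le\theta\le1$ and $\theta=1$ on
$[0,1]^n$. For $Q=2^{-j}(\nu+[0,1)^n)$ let $\theta_Q(x)=\theta(2^jx-\nu)$, which
is supported in the concentric triple $3Q$. Given $u\in\cS'$ and
$\omega\in\Omega$, set
\[
 \lambda_Q=\sup_y\omega(2^j\dist(y,Q))\,|u_j(y)|,\qquad j=j(Q).
\]
This is finite by \eqref{poly-eq}, and
\begin{equation}\label{lambda-eq}
 \sum_{Q\in\cQ}2^{j(Q)d}\lambda_Q\theta_Q\ge G_\omega u .
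\end{equation}

\begin{lem}\label{ext-lem}
For $u\in\cS'$ and $\omega\in\Omega$ there are symbols $\tau_{\cR}$, indexed by
the subsets $\cR\subset\cQ$ and lying in a bounded subset of $S^d_{1,1}$ that
depends only on $\omega$, such that
\begin{equation}\label{ext-eq}
 \tau_{\cR}(x,D)u=\sum_{Q\in\cR}2^{j(Q)d}\lambda_Q\theta_Q
\end{equation}
whenever $\cR$ is finite or $u\in\cB^d$.
\end{lem}

\begin{proof}
Let $Q\in\cQ_j$. If $\lambda_Q=0$, put $\tau_Q=0$. Otherwise choose $y_Q$ such
that, with $t_Q=2^j\dist(y_Q,Q)$, one has $\omega(t_Q)|u_j(y_Q)|\ge\lambda_Q/2$,
and let
\[
 \tau_Q(x,\xi)=2^{jd}\,\frac{\lambda_Q}{u_j(y_Q)}\,\theta_Q(x)\,
 e^{\im(y_Q-x)\cdot\xi}\,\Phi_j(\xi).
\]
Since $\OP(e^{\im(y-x)\cdot\xi}\Phi_j(\xi))u$ is the constant $u_j(y)$, one has
$\OP(\tau_Q)u=2^{jd}\lambda_Q\theta_Q$. On the support of $\tau_Q$, $\jp{\xi}$ is
comparable to $2^j$ and $2^j|y_Q-x|\le t_Q+2\sqrt n$. Therefore
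\[
 |D^\alpha_\xi D^\beta_x\tau_Q|\le
 c_{\alpha\beta}\,\omega(t_Q)(1+t_Q)^{|\alpha|}\jp{\xi}^{d-|\alpha|+|\beta|}.
\]
The factor $\omega(t)(1+t)^{|\alpha|}$ is bounded, and the supports of the
$\tau_Q$ are locally finite with bounded overlap. So the sums
$\tau_{\cR}=\sum_{Q\in\cR}\tau_Q$ form a bounded set as claimed.
Formula \eqref{ext-eq} is clear for finite $\cR$. For $u\in\cB^d$ it follows from
Proposition~\ref{conv-prop} by exhausting $\cR$ with finite sets.
\end{proof}

From now on $a^m$ means $a^m_\psi$ with $\psi=\Psi_0$.

\begin{lem}\label{nec-lem}
Let $u\in\cS'$. If $\OP(a^m)u$ converges in $\cD'$ for every $a\in S^d_{1,1}$,
then $u\in\cB^d$.
\end{lem}

\begin{proof}
Let $0\le\varphi\in C_0^\infty$. The functionals
$\Lambda_m(a)=\langle\OP(a^m)u,\varphi\rangle$ are continuous on $S^d_{1,1}$ by
\eqref{kernel-eq}. By the Banach--Steinhaus theorem they are uniformly bounded,
say by $C$, on the symbols $\tau_{\cR}$ that Lemma~\ref{ext-lem} provides for
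$\omega=1_{\{0\}}$. For finite $\cR$, letting $m\to\infty$ gives
$\int\varphi\sum_{Q\in\cR}2^{j(Q)d}\lambda_Q\theta_Q\,dx\le C$. Hence
$\int\varphi\,Gu\,dx\le C$ by \eqref{lambda-eq}.
\end{proof}

Together with Proposition~\ref{conv-prop} and Lemma~\ref{loc-lem}, this proves
Theorem~\ref{dom-thm}(i).

A vector space $E$ of measurable functions is \emph{solid} if $|f|\le|g|$ a.e.\
and $g\in E$ imply $f\in E$. It has the \emph{Fatou property} if it carries a
monotone quasi-norm for which $0\le g_k\uparrow g$ and $\sup\|g_k\|_E<\infty$
imply $g\in E$.

\begin{prop}\label{solid-prop}
For every solid space $E$,
\[
 \Dom(E)=\{\,u\in\cB^d\mid G_\omega u\in E\text{ for all }\omega\in\Omega\,\}.
\]
If $E$ has the Fatou property, then
$\Dom(E)=\{\,u\in\cB^d\mid G_Nu\in E\text{ for some }N\,\}$.
\end{prop}

\begin{proof}
If $u\in\Dom(E)$, then $u\in\cB^d$ by Lemma~\ref{nec-lem}. By \eqref{lambda-eq}
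and \eqref{ext-eq},
\begin{equation}\label{lower-eq}
 G_\omega u\le\tau_{\cQ}(x,D)u\in E .
\end{equation}
Conversely, let $a\in S^d_{1,1}$ and $u\in\cB^d$. By \eqref{kernel-eq} there are
constants $C_N$ such that
$|K_j(x,z)|\le C_N2^{jd}(1+2^j|z|)^{-N}h_{j,n+1}(z)$ for all $N\in\N_0$. The
function $\omega(t)=\inf_NC_N(1+t)^{-N}$ is in $\Omega$, and
Proposition~\ref{conv-prop} gives
\begin{equation}\label{upper-eq}
 |a(x,D)u|\le\|h_{0,n+1}\|_1\,G_\omega u .
\end{equation}
This proves the first formula.

It remains to show, under the Fatou property, that some $G_Nu$ is in $E$ if all
$G_\omega u$ are. Suppose not, and let $\omega_{N,R}(t)=(1+t)^{-N}1_{[0,R]}(t)$.
Since $G_{\omega_{N,R}}u\uparrow G_Nu$ for $R\to\infty$, there are $R_N$ with
$\|G_{\omega_{N,R_N}}u\|_E\ge4^N$. The function
$\omega=\sup_N2^{-N}\omega_{N,R_N}$ is in $\Omega$, for
$\omega(t)\le(1+t)^{-M}$ when $t>\max_{N<M}R_N$. But $\|G_\omega u\|_E\ge2^N$
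for all $N$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{dom-thm}(ii)--(iv)}
For $0<p<\infty$ and large $N$, Lemma~\ref{known-lem}(b) shows that $\|G_Nu\|_p$
is equivalent to $\|Gu\|_p=\norm{u}{F^d_{p,1}}$. Moreover $Gu\le G_Nu$ for all
$N$, and $F^d_{p,1}\subset\cB^d$ for $p\ge1$. So (ii) follows from
Proposition~\ref{solid-prop}.

In (iii), the inclusion $\supset$ is contained in Theorem~\ref{range-thm}, whose
proof does not use (iii). Let $u\in\Dom(\bmo)$. The map $a\mapsto a(x,D)u$ is
continuous $S^d_{1,1}\to L_1^{\loc}$ by Proposition~\ref{conv-prop}, hence
continuous into $\bmo$ by the closed graph theorem. Take $\omega=1_{\{0\}}$ and
$P\in\cQ$, and let $\cR$ consist of the dyadic subcubes of $P$. Then
$f=\tau_{\cR}(x,D)u$ has $\|f\|_{\bmo}\le C$, with $C$ independent of $P$. Since
$f\ge0$ and $f=0$ on $5P\setminus3P$, the mean of $f$ over $5P$ is at most a
constant times its mean oscillation there. Thus
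\[
 \frac1{|P|}\int_P\sum_{j\ge j(P)}2^{jd}|u_j|\,dx\le\frac1{|P|}\int_Pf\,dx\le cC,
\]
that is, $u\in F^d_{\infty,1}$.

For (iv), Proposition~\ref{solid-prop} gives $\Dom(L_\infty)=\bigcup X_N$, and
clearly $X_0=B^d_{\infty,1}$. The norm $\|u\|_{X_N}=\sup_xG_Nu(x)$ is lower
semicontinuous on $\cS'$ and dominates that of $B^d_{\infty,\infty}$. Therefore
$X_N$ is complete. If $X\hookrightarrow\cS'$ is a quasi-Banach space contained
in $\bigcup X_N$, it is the union of the closed sets
$\{u\in X\mid\|u\|_{X_N}\le k\}$, $N,k\in\N$. By Baire's theorem one of these
has an interior point, so $X\subset X_N$ for some $N$.

By the open mapping theorem, it remains to see that the norms of $X_N$ and
$X_{N+1}$ are inequivalent. Fix $\phi\in\cS$ with $\phi(0)=1$ and
$\supp\hat\phi\subset\{|\xi|\le\frac1{16}\}$. Let
$\mathbf e=(0,\dots,0,1)$, $R\in\N$, $J=R^{N+1}$ and
\[
 v(x)=\sum_{k=1}^J2^{-kd}e^{\im2^kx_n}\phi(2^kx-R\mathbf e).
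\]
By \eqref{plateau-eq} the $k$th term is $v_k$. Taking $y=2^{-k}R\mathbf e$ in the
$k$th supremum shows that $G_Nv(0)\ge J(1+R)^{-N}$. On the other hand,
\[
 G_{N+1}v(x)\le c\sum_{k=1}^J(1+|2^kx-R\mathbf e|)^{-N-1}
 \le c\bigl(2+J(R/2)^{-N-1}\bigr),
\]
because $|2^kx-R\mathbf e|<R/2$ forces $R/2<2^k|x|<3R/2$, which holds for at most
two $k$. As $R\to\infty$ the $X_N$-norm tends to infinity while the
$X_{N+1}$-norm stays bounded. This completes the proof.

\section{Ching's operator and the ranges}\label{ching-sect}

\subsection{The factorisation}
The first lemma is a variant of Ching's computation; cf.\
\cite[Lem.~2.3]{J05}.

\begin{lem}\label{lift-lem}
Let $(f_j)$ be band-limited with $|f_j(x)|\le c2^{jL}(1+|x|)^L$ for some $L$.
Then
\begin{equation}\label{w-eq}
 w=\sum_{j=0}^\infty2^{-(j+6)d}e^{\im2^{j+6}x_n}f_j
\end{equation}
converges in $\cS'$, its $j$th term is $w_{j+6}$, and $w_k=0$ for $k<6$.
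Moreover,
\begin{equation}\label{lift-eq}
 \OP(\aC^{m+6})w=f_0+\dots+f_m,\qquad
 \norm{w}{A^{s+d}_{p,q}}\le c\,[f_j]_{A^s_{p,q}}.
\end{equation}
\end{lem}

\begin{proof}
With $k=j+6$, the $j$th term has its spectrum in
$\{|\xi-2^k\mathbf e|\le2^{k-4}\}$, where \eqref{plateau-eq} applies. Its action
on $\varphi\in\cS$ therefore equals its action on $\Phi_k(D)\varphi$, which is
$O(2^{-kM})$ in $\cS$ for every $M$. This gives the convergence and the $w_k$.
The norm estimate then follows from Lemma~\ref{known-lem}(b) with $l=6$.

Since $\Psi(2^{k-m})$ is $1$ for $k\le m$ and $0$ for $k>m$, one has
\[
 \aC^m(x,\xi)=\Psi_m(\xi)\sum_{k=1}^m2^{kd}e^{-\im2^kx_n}\Phi_k(\xi).
\]
As $\Psi_m(D)w_k=w_k$ for $k\le m$, the first identity results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fact-thm}]
Put $a^{-1}=0$ and
\[
 a_m=a^m-a^{m-1}=\Psi_m(D_x)a\cdot\Phi_m(\xi)+\Phi_m(D_x)a\cdot\Psi_{m-1}(\xi),
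 \qquad m\ge0.
\]
On the support of $\hat a_m(\zeta,\xi)$ both $|\zeta|$ and $|\xi|$ are at most
$\frac{13}{10}2^m$. For all $\alpha$, $\beta$ and $M\in\N$,
\begin{equation}\label{am-eq}
 |D^\alpha_\xi D^\beta_xa_m|\le
 c\,\jp{\xi}^{d-|\alpha|}\,2^{m|\beta|}\,(2^{-m}\jp{\xi})^M .
\end{equation}
For the first term of $a_m$ this is clear, as $\jp{\xi}$ is comparable to $2^m$
on its support. For the second it follows from the inequality
$\|\Phi_m(D)g\|_\infty\le c2^{-mM}\max_{|\gamma|=M}\|D^\gamma g\|_\infty$,
$m\ge1$, applied to the derivatives of $a(\cdot,\xi)$.

Let $u\in\cS'$ and $f_m=\OP(a_m)u$. By the support rule \cite[Prop.~1.4]{J05},
an operator in $\OP(S^{-\infty})$ whose symbol has its partial Fourier
transform supported in a compact set $K'\times K''$ maps $\cS'$ to functions
with spectrum in $K'+K''$. So $(f_m)$ is band-limited. By \eqref{am-eq} one has
$\mu_N(a_m\tilde\Phi_j)\le c2^{-(m-j)M}$, whence \eqref{kernel-eq} yields
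\begin{equation}\label{fm-eq}
 |f_m|\le c_{M,N}\sum_{j=0}^{m+1}2^{-(m-j)M}\,2^{jd}\,h_{j,N}*|u_j| .
\end{equation}
In view of \eqref{poly-eq}, Lemma~\ref{lift-lem} applies to $(f_m)$. Let $w$ be
given by \eqref{w-eq}, and define
\[
 b=\sum_{m=0}^\infty b_m,\qquad
 b_m(x,\xi)=2^{-(m+6)d}e^{\im2^{m+6}x_n}a_m(x,\xi).
\]
By \eqref{am-eq},
\[
 |D^\alpha_\xi D^\beta_xb_m|\le
 c\jp{\xi}^{|\beta|-|\alpha|}(2^{-m}\jp{\xi})^{M+d-|\beta|},
\]
and $b_m=0$ unless $\jp{\xi}\le3\cdot2^m$. Taking $M>|\beta|-d$ and summing shows
that $b\in S^0_{1,1}$. On $\supp\hat b_m$ one has
$|\zeta+\xi|\ge2^{m+6}-2^{m+2}\ge|\xi|$, so $b$ fulfils \eqref{tdc-eq}.

Next, $b(x,D)u=w$. Indeed, for any $\psi$ as in \eqref{def-eq}, $b^l_\psi$ is the
finite sum $\sum_m(b_m)^l_\psi$. The function $\OP((b_m)^l_\psi)u$ has its
spectrum in $\{|\xi-2^{m+6}\mathbf e|\le2^{m+2}\}$. By \eqref{kernel-eq} and
\eqref{poly-eq} it is $O(2^{mL'}(1+|x|)^{L'})$ for some $L'$, uniformly in $l$.
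As in Lemma~\ref{lift-lem}, its action on a Schwartz function is therefore
$O(2^{-m})$, uniformly in $l$. For fixed $m$ and large $l$ it equals
$\OP(b_m)u=w_{m+6}$. Hence $\OP(b^l_\psi)u\to w$ in $\cS'$.

Now \eqref{lift-eq} reads
\begin{equation}\label{key-eq}
 \OP(\aC^{m+6})\,b(x,D)u=\OP(a^m)u\qquad\text{for all }u\in\cS',\ m\ge0.
\end{equation}
If $u\in\cB^d$, then $Gw=\sum|f_m|\le cH_Nu$ by \eqref{fm-eq}. So $w\in\cB^d$ by
Lemma~\ref{loc-lem}, and \eqref{fact-eq} follows from \eqref{key-eq} for
$m\to\infty$.

Finally let $X$ be as in the theorem and $u\in X$. For every $a$ one has
$b(x,D)u\in X\subset D(\aC(x,D))$, so $\OP(a^m)u$ converges in $\cD'$ by
\eqref{key-eq}. Lemma~\ref{nec-lem} gives $u\in\cB^d$, and then
$a(x,D)u\in\aC(x,D)X\subset Y$ by \eqref{fact-eq}.
\end{proof}

\subsection{Proof of Theorem~\ref{range-thm}}
Suppose first that the parameters are not admissible. For $p\ge1$ this means
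that $s<0$, or that $s=0$ and $q>1$; then take $f_j=\check\Psi_0/(j+1)$. For
$p<1$ it means that $s<\sigma_p$, or that $s=\sigma_p$, $A=B$ and $q>1$; then
take $f_j=\check\Psi_j/(j+1)$, so that
$2^{js}\|f_j\|_p=c2^{j(s-\sigma_p)}/(j+1)$. In both cases
$[f_j]_{A^s_{p,q}}<\infty$, while $\sum f_j$ diverges in $\cD'$. By
Lemma~\ref{lift-lem}, $w$ is in $A^{s+d}_{p,q}$ but not in $D(\aC(x,D))$.

Now let the parameters be admissible. For $p\ge1$ the elementary embeddings give
$A^{s+d}_{p,q}\subset F^d_{p,1}\subset\cB^d$. For $p<1$ the Sobolev embeddings
\cite[2.7.1]{T} give $A^{s+d}_{p,q}\subset B^d_{1,1}\subset\cB^d$.

If $(f_j)$ is band-limited with $[f_j]_{A^s_{p,q}}<\infty$, then
Lemma~\ref{lift-lem} applies, by Lemma~\ref{known-lem}(a). It gives
$w\in A^{s+d}_{p,q}\subset\cB^d$. Hence $\sum|f_j|=Gw\in L_1^{\loc}$, and
$\aC(x,D)w=\sum f_j$.

Conversely, let $u\in A^{s+d}_{p,q}$ and $a\in S^d_{1,1}$. Then
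$a(x,D)u=\sum f_m$ with $f_m=\OP(a_m)u$. Since
$h_{j,N+n+1}*|u_j|\le cu_j^*$, the estimate \eqref{fm-eq} gives
\[
 |f_m|\le c\sum_{l\ge-1}2^{-lM}\,2^{(m-l)d}u^*_{m-l}.
\]
The power $\min(1,p,q)$ of $[\,\cdot\,]_{A^s_{p,q}}$ is subadditive. So for
$M>|s|$, Lemma~\ref{known-lem}(b) yields
$[f_m]_{A^s_{p,q}}\le c\norm{u}{A^{s+d}_{p,q}}$. This proves \eqref{range-eq}.

It remains to show \eqref{range0-eq}; so let $q\le1$. For $1\le p<\infty$ the
triangle inequality gives $\fB^0_{p,q}\subset\fF^0_{p,q}\subset L_p$, and
likewise $\fB^0_{\infty,q}\subset\BUC$. Conversely, if $f$ is in $L_p$, or in
$\BUC$ for $p=\infty$, choose $j_1<j_2<\cdots$ with
$\|f-\Psi_{j_l}(D)f\|_p\le2^{-l}$. Let
$f_{j_l}=(\Psi_{j_l}-\Psi_{j_{l-1}})(D)f$, where $j_0=-1$, and let the other
$f_j$ be zero. This shows that $f\in\fB^0_{p,q}$. The last case is the next
proposition.

\begin{prop}
$\fF^0_{\infty,q}=\bmo$ for $0<q\le1$.
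\end{prop}

\begin{proof}
Let $(f_j)$ be band-limited with $[f_j]_{F^0_{\infty,1}}\le1$. Then
$\|f_j\|_\infty\le c$, so $\|\nabla f_j\|_\infty\le c2^j$. A cube $I$ of side in
$(2^{-k-1},2^{-k}]$, $k\ge0$, is covered by $2^n$ cubes of $\cQ_k$. Hence the
mean of $\sum_{j\ge k}|f_j|$ over $I$ is at most $c$, while $\sum_{j<k}f_j$
varies by at most $c$ on $I$. Thus
$\fF^0_{\infty,q}\subset\fF^0_{\infty,1}\subset\bmo$.

For the converse it suffices to find, whenever $\|f\|_{\bmo}\le1$, a
band-limited sequence with
\begin{equation}\label{half-eq}
 [f_j]_{F^0_{\infty,q}}\le C,\qquad
 \Bigl\|f-\sum f_j\Bigr\|_\infty\le\tfrac16,
\end{equation}
where $C$ is independent of $f$. Indeed, the error then has $\bmo$-norm at most
$\frac12$. Iteration gives $f=\sum_{i\ge0}2^{-i}\sum_jf^{(i)}_j$, with absolute
convergence in $L_1^{\loc}$, and the band-limited sequence
$\bigl(\sum_i2^{-i}f_j^{(i)}\bigr)_j$ has finite $[\,\cdot\,]_{F^0_{\infty,q}}$.

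Let $m_Q$ be the mean of $f$ over $Q$, and let
$\varepsilon=(6\|\check\Psi_0\|_1)^{-1}$. Let $\cT$ be the smallest family that
contains $\cQ_0$ and, with each $S$, the maximal dyadic cubes $Q\subset S$ for
which $|m_Q-m_S|>\varepsilon$. Summing over these $Q$, one has
\[
 \int_S|f-m_S|^2\,dx\ge\sum_Q\Bigl(\int_Q|f-m_Q|^2\,dx+\varepsilon^2|Q|\Bigr).
\]
The left side is at most $c|S|$ by the John--Nirenberg inequality. Iterating,
and then summing over the maximal cubes of $\cT$ in $P$, one finds
\begin{equation}\label{pack-eq}
 \sum_{S\in\cT,\ S\subset P}|S|\le c|P|\qquad\text{for }P\in\cQ .
\end{equation}

Let $W_j$ be the union of those $Q\in\cQ_j$ whose closure meets $\partial S$ for
some $S\in\cT$ with $j(S)\le j$. For a fixed dyadic cube $S$, the cubes
$Q\in\cQ_j$ touching $\partial S$ have total measure at most
$c2^{j(S)-j}|S|$. If such a $Q$ lies in $P$ but $S\not\subset P$, then $Q$
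touches $\partial P$, since $\partial S$ avoids the interior of $P$. So
\eqref{pack-eq} gives
\begin{equation}\label{W-eq}
 \sum_{j\ge j(P)}|W_j\cap P|\le c|P|\qquad\text{for }P\in\cQ .
\end{equation}

Define $g_j$ on $Q\in\cQ_j$ as $m_S$, where $S$ is the smallest cube of $\cT$
containing $Q$. Then $|g_j-m_Q|\le\varepsilon$ on $Q$. Put
\[
 f_0=\Psi_0(D)g_0,\qquad f_j=\Psi_j(D)g_j-\Psi_{j-1}(D)g_{j-1}\quad(j\ge1).
\]
This sequence is band-limited, and $|f_0|\le c$. The means of $f$ over
neighbouring cubes of $\cQ_j$, or over a cube and its parent, differ by at most
$c$. So for $j\ge1$ and $i\in\{j-1,j\}$,
\[
 |g_i(y)-g_j(x)|\le c(1+2^j|x-y|).
\]
The left side vanishes for $|x-y|<\dist(x,W_j)$, for that ball meets no
$\partial S$ with $S\in\cT$, $j(S)\le j$, and the cube of $\cQ_j$ containing $x$
is then not in $\cT$. Since $\int\check\Psi_i\,dx=1$, it follows that
$|f_j(x)|\le c_M(1+2^j\dist(x,W_j))^{-M}$ for every $M$. Consequently
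\[
 |f_j|^q\le c\,h_{j,2n+1}*1_{W_j}\qquad(j\ge0).
\]
For $j\ge j(P)$ and $y$ in the translate $P+2^{-j(P)}\nu$, $\nu\in\Z^n$, one has
$\int_Ph_{j,2n+1}(x-y)\,dx\le c(1+|\nu|)^{-n-1}$. Applying \eqref{W-eq} to these
translates gives the first part of \eqref{half-eq}.

Finally $\sum_{j\le J}f_j=\Psi_J(D)g_J$. If $E_Jf$ denotes the function equal to
$m_Q$ on each $Q\in\cQ_J$, then
$\|\Psi_J(D)(g_J-E_Jf)\|_\infty\le\frac16$, and $\Psi_J(D)E_Jf\to f$ in $\cS'$.
This gives the second part.
\end{proof}

\section{Continuity in the full scales}\label{class-sect}

In this section $Y$ is $B^t_{p_1,q_1}$ or $F^t_{p_1,q_1}$. By
Theorem~\ref{range-thm} and the remark on closed graphs in
Section~\ref{prel-sect}, each of the two boundedness properties in
Theorem~\ref{class-thm} holds if and only if the parameters are admissible and
$\fA^s_{p,q}\subset Y$. In that case \eqref{lift-eq} gives, for band-limited
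sequences,
\begin{equation}\label{synth-eq}
 \Bigl\|\sum f_j\Bigr\|_Y\le c\,[f_j]_{A^s_{p,q}} .
\end{equation}
So it must be decided when $\fA^s_{p,q}\subset Y$. The following standard
embeddings will be used; cf.\ \cite[2.7.1]{T} and \cite{ST}.

\begin{itemize}
\item[(E1)] If $A^s_{p,q}\subset Y$, then $p_1\ge p$ and
$t-\frac n{p_1}\le s-\frac np$. If $p_1\ge p$ and $t-\frac n{p_1}<s-\frac np$,
then $B^s_{p,\infty}\subset Y$.
\item[(E2)] If $p_1>p$ and $t-\frac n{p_1}=s-\frac np$, then
$B^s_{p,q}\subset B^t_{p_1,q}$ and $F^s_{p,\infty}\subset F^t_{p_1,q_1}$ for all
$q$, $q_1$. For $p_1=\infty$ even $B^s_{p,\infty}\subset F^t_{\infty,q_1}$.
\item[(E3)] If $p_1\ge p$, $t-\frac n{p_1}=s-\frac np$ and
$F^s_{p,q}\subset B^t_{p_1,q_1}$, then $q_1\ge p$.
\end{itemize}

For the spaces $F^s_{\infty,q}$ these can be checked as follows. (E1) reduces to
the Besov case through $B^s_{\infty,q}\subset F^s_{\infty,q}\subset
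B^s_{\infty,\infty}$. In (E2) one may take $q_1\le p$, and then H\"older's
inequality bounds the mean of $|2^{jt}u_j|^{q_1}$ over $P$ by
$(2^{(j(P)-j)n/p}\norm{u}{B^s_{p,\infty}})^{q_1}$. For (E3), test with
$\sum_{k=1}^J2^{-k(s-n/p)}e^{\im2^kx_n}\phi(2^k(x-x^{(k)}))$, where $\phi$ is as
in Section~\ref{dom-sect} and the points $x^{(k)}$ are far apart. The two norms
are then of order $J^{1/p}$ and $J^{1/q_1}$.

\subsection{The endpoint for the sum-exponent}

\begin{prop}\label{cex-prop}
Let $0<p,q\le\infty$, $s>\sigma_p$ and $r=\frac n{n+s}$. Then
$\fF^s_{p,q}\not\subset F^s_{p,r}$.
\end{prop}

\begin{proof}
One may assume $q<\infty$. Note that $r<p$. It suffices to contradict
\eqref{synth-eq}. Let $R=2^\kappa$ with $\kappa\in\N$ large, $J=R^n$ and
$U=[0,1)^n$; constants will not depend on $\kappa$. Put
$g(y)=\sum_{\nu\in\Z^n}\check\Psi_0(R(y-\nu))$ and, for $l=1,\dots,J$,
\[
 g_l(x)=g(R^{l-1}x)=R^{-ln}\sum_{\nu\in\Z^n}\check\Psi_{l\kappa}(x-R^{1-l}\nu).
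\]
This is a trigonometric polynomial whose frequencies lie in
$2\pi R^{l-1}\Z^n$ and have length at most $\frac{13}{10}R^l$. Let
$f_{l\kappa}=R^{-ls}g_l$, let the other $f_j$ be zero, and put $f=\sum f_j$.

\emph{Upper bounds.} Let $H$ be the function that on each cube of $\cQ_\kappa$
equals the supremum of $|g|^q$ over that cube. Since
$|g(y)|\le c_M(1+R\dist(y,\Z^n))^{-M}$, one has $H\le c$ and $\int_UH\,dy\le c/J$.
The function $H(R^{l-1}x)$ depends only on the $l$th digits, in base $R$, of the
coordinates of $x$. These functions are thus independent on $U$, so
\[
 \int_U\exp\Bigl(\sum_l|g_l|^q\Bigr)dx\le\Bigl(\int_Ue^H\,dy\Bigr)^J
 \le(1+c/J)^J\le e^c .
\]
Hence $\Gamma=(\sum_l|g_l|^q)^{1/q}$ satisfies $\|\Gamma\|_{L_p(U)}\le c$ when
$p<\infty$. Moreover, the mean of $|g_l|^q$ over $P\in\cQ$ is at most $c/J$ if
$(l-1)\kappa\ge j(P)$, by periodicity. At most one $l$ satisfies
$(l-1)\kappa<j(P)\le l\kappa$, and $|g_l|\le c$. Therefore
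$[f_j]_{F^s_{\infty,q}}\le c$.

\emph{Lower bound.} Let $(l-1)\kappa+\kappa_0\le k<l\kappa$, where
$\kappa_0\ge2$ is a constant chosen below. Then $\Phi_k$ vanishes at all
frequencies of $g_{l'}$ for $l'\ne l$, and $\Phi_k\Psi_{l\kappa}=\Phi_k$. Write
$\check\Phi_k=2^{kn}\eta(2^k\cdot)$, where $\eta\in\cS$ and $\eta(0)>0$. Then
\[
 2^{ks}\Phi_k(D)f(x)=(2^kR^{-l})^{s+n}\sum_{\nu\in\Z^n}\eta(2^kx-2^kR^{1-l}\nu).
\]
Here $2^kR^{1-l}\ge2^{\kappa_0}$. So if $\kappa_0$ is large and $\delta>0$ is
small, the last sum has modulus at least $\eta(0)/2$ within distance
$\delta2^{-k}$ of the lattice $R^{1-l}\Z^n$. This set occupies a fraction
$c(2^kR^{1-l})^{-n}$ of $U$. Since $(s+n)r=n$,
\[
 \int_U|2^{ks}\Phi_k(D)f|^r\,dx\ge c\,(2^kR^{-l})^n(2^kR^{1-l})^{-n}=c/J .
\]
There are $J(\kappa-\kappa_0)$ such values of $k$. For
$\Lambda=(\sum_{k\le J\kappa}|2^{ks}\Phi_k(D)f|^r)^{1/r}$ it follows that
\begin{equation}\label{log-eq}
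 \|\Lambda\|_{L_p(U)}\ge\|\Lambda\|_{L_r(U)}\ge c(\kappa-\kappa_0)^{1/r}.
\end{equation}
For $p=\infty$ this contradicts \eqref{synth-eq} as $\kappa\to\infty$, because
$\norm{f}{F^s_{\infty,r}}\ge\|\Lambda\|_{L_r(U)}$.

For $p<\infty$, take $\chi\in\cS$ with compact spectrum and $|\chi|\ge1$ on $U$,
and let $\chi_T=\chi(\cdot/T)$, $T\in\N$. For large $T$ the sequence
$(\chi_Tf_j)$ is band-limited, and by periodicity
$[\chi_Tf_j]_{F^s_{p,q}}=\|\chi_T\Gamma\|_p\le cT^{n/p}$. Since $f$ is bounded,
$\Phi_k(D)(\chi_Tf)-\chi_T\Phi_k(D)f\to0$ uniformly for $T\to\infty$.
Integration over $[0,T)^n$ therefore gives
\[
 \liminf_{T\to\infty}T^{-n/p}\norm{\chi_Tf}{F^s_{p,r}}\ge\|\Lambda\|_{L_p(U)}.
\]
By \eqref{log-eq} this again contradicts \eqref{synth-eq} for large $\kappa$.
\end{proof}

\subsection{The borderline $s=\frac np-n$}

\begin{prop}\label{crit-prop}
Let $p<1$ and $s=\sigma_p$, with $q\le1$ if $A=B$, and let $\varrho$ be as in
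Theorem~\ref{class-thm}(4). Then $\fA^s_{p,q}\subset Y$ if and only if
$B^{\sigma_\varrho}_{\varrho,\infty}\subset Y$.
\end{prop}

\begin{proof}
We first show that $\fF^s_{p,\infty}\subset B^s_{p,\infty}$. Let $f=\sum f_j$
with $[f_j]_{F^s_{p,\infty}}<\infty$, and put $\Gamma=\sup_j2^{js}f_j^*$. For
large $N$ this is in $L_p$ by Lemma~\ref{known-lem}(b). As $n+s=n/p$, one has
$\int_Q|f_j|\,dx\le c|Q|^{1/p}\inf_Q\Gamma$ for $Q\in\cQ_j$.

Fix $P\in\cQ$ and let $\gamma(\lambda)=|\{x\in P\mid\Gamma(x)>\lambda\}|$. The
cubes $Q\subset P$ in $\cQ_j$ with $\inf_Q\Gamma>\lambda$ have total measure at
most $\gamma(\lambda)$, and they exist only if $2^{-jn}\le\gamma(\lambda)$.
Because $1/p>1$, the sum of $|Q|^{1/p}$ over these cubes and over all $j$ is at
most $c\gamma(\lambda)^{1/p}$. By Chebyshev's inequality,
$\gamma(\lambda)^{1/p}\le\gamma(\lambda)(\|\Gamma\|_{L_p(P)}/\lambda)^{1-p}$.
Hence
\[
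 M_P:=\int_P\sum_{j\ge j(P)}|f_j|\,dx
 \le c\int_0^\infty\gamma(\lambda)^{1/p}\,d\lambda\le c\|\Gamma\|_{L_p(P)} .
\]
In particular $\sum f_j$ converges in $L_1$. Only terms with
$j\ge k':=\max(k-2,0)$ contribute to $\Phi_k(D)f$. So with $x_P$ denoting the
centre of $P$, and for $N'>n/p$,
\[
 |\Phi_k(D)f(x)|\le c\sum_{P\in\cQ_{k'}}M_P\,h_{k,N'}(x-x_P).
\]
Since $\|h_{k,N'}\|_p=c2^{-ks}$, this gives
$2^{ksp}\|\Phi_k(D)f\|_p^p\le c\sum_PM_P^p\le c\|\Gamma\|_p^p$, as claimed.

For $A=B$, Lemma~\ref{known-lem}(a) yields
$\fB^s_{p,q}\subset\fB^{\sigma_\varrho}_{\varrho,\varrho}
=\fF^{\sigma_\varrho}_{\varrho,\varrho}$. This is contained in
$B^{\sigma_\varrho}_{\varrho,\infty}$, by the above if $\varrho<1$, and because
$L_1\subset B^0_{1,\infty}$ if $\varrho=1$. The condition is thus sufficient.

Conversely, assume $\fA^s_{p,q}\subset Y$, so that \eqref{synth-eq} holds. Since
$A^s_{p,q}\subset\fA^s_{p,q}$, (E1) gives $p_1\ge p$. If $A=B$, take
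$f_j=\check\Psi_j(\cdot-x^{(j)})$ for $1\le j\le J$ and $f_j=0$ otherwise. Then
$[f_j]_{B^s_{p,q}}=cJ^{1/q}$, whereas
$\Phi_0(D)\sum f_j=\sum\check\Psi_0(\cdot-x^{(j)})$ has $L_{p_1}$-norm at least
$cJ^{1/p_1}$ when the points are far apart. So $p_1\ge\varrho$ in all cases.

Applied to sequences with the single term $\check\Psi_j$, \eqref{synth-eq} shows
that $\sup_j\|\check\Psi_j\|_Y<\infty$. Since
$\Phi_k(D)\check\Psi_j=\check\Phi_k$ for $k<j$, monotone convergence gives
$[\check\Phi_k]_Y<\infty$. For $k\ge1$ one has
$2^{kt}\|\check\Phi_k\|_{p_1}=c2^{k(t+n-n/p_1)}$, and therefore
\[
 t-\tfrac n{p_1}\le-n=\sigma_\varrho-\tfrac n\varrho .
\]
If the inequality is strict, (E1) gives
$B^{\sigma_\varrho}_{\varrho,\infty}\subset Y$. Suppose that equality holds. If
$Y=B^t_{p_1,q_1}$, then $q_1=\infty$. If $Y=F^t_{p_1,q_1}$, then $p_1=\infty$,
for otherwise $\sup_k2^{kt}|\check\Phi_k(x)|\ge c|x|^{-n/p_1}$ near the origin,
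and this function is not in $L_{p_1}$. In both cases
$B^{\sigma_\varrho}_{\varrho,\infty}\subset Y$, by (E2) or trivially.
\end{proof}

\subsection{Proof of Theorem~\ref{class-thm}}
The conditions on $A$, $s$, $p$, $q$ in (1)--(4) partition the admissible
parameters \eqref{adm-eq}. In case (1), $\fA^s_{p,q}=A^s_{p,q}$ by
Lemma~\ref{known-lem}(c). Case (3) is settled by \eqref{range0-eq}, and case (4)
by Proposition~\ref{crit-prop}.

In case (2), $q\le r<p$ for $r=\frac n{n+s}$. Every $q'>r$ satisfies
$s>\sigma_{q'}$, so Lemma~\ref{known-lem}(c) gives
\begin{equation}\label{sand-eq}
 F^s_{p,q}\subset\fF^s_{p,q}\subset F^s_{p,q'}\qquad\text{for all }q'>r .
\end{equation}
The stated conditions are necessary by the first inclusion and
Proposition~\ref{cex-prop}. Assume that they hold. If $Y=F^s_{p,q_1}$, then
$q_1>r$, and \eqref{sand-eq} applies with $q'=q_1$.

For all other $Y$ one has $F^s_{p,p}\subset Y$, so that \eqref{sand-eq} applies
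with $q'=p$. Indeed, by (E1) it suffices to consider $p_1\ge p$ and
$t-\frac n{p_1}=s-\frac np$. If $Y=F^t_{p_1,q_1}$, then $p_1>p$ and (E2) applies.
If $Y=B^t_{p_1,q_1}$, then $q_1\ge p$ by (E3), whence
$F^s_{p,p}=B^s_{p,p}\subset B^t_{p_1,p}\subset Y$. The proof is complete.

\section{Final remarks}

The estimates \eqref{lower-eq} and \eqref{upper-eq} also identify the norm. For
$0<p<\infty$ there is a bounded set $\Sigma\subset S^d_{1,1}$ such that
$\sup_{a\in\Sigma}\|a(x,D)u\|_p$ is equivalent to $\norm{u}{F^d_{p,1}}$ on
$\cB^d$. Proposition~\ref{solid-prop} assumes no maximal inequality in $E$, so
it applies for example to Lorentz and Morrey spaces, and to $L_p$ with an
arbitrary weight.

The negative statements depend very little on the definition \eqref{def-eq}.
Lemma~\ref{nec-lem} and its proof apply to any procedure that defines $a(x,D)u$
as a limit of a sequence of continuous linear functions of $a$ and returns
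$\OP(a)u$ for symbols in $C_0^\infty(\R^{2n})$. In particular $\cB^d$ is also
the common domain if a single function $\psi$ is used in \eqref{def-eq}.

The results concern the class as a whole, together with Ching's operator. A
particular operator may of course have a larger domain than $\cB^d$, as those
fulfilling \eqref{tdc-eq} do, and the individual domains $D(a(x,D))$ are not
described here.

\end{document}
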